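\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\operatorname{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bomega}{\boldsymbol{\omega}}
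\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\siga}{\sigma_{\alpha}}
\newcommand{\sige}{\sigma_{e}}
\newcommand{\dsiga}{\dot{\sigma}_{\alpha}}
\newcommand{\dsige}{\dot{\sigma}_{e}}
\newcommand{\tsiga}{\tilde{\sigma}_{\alpha}}
\newcommand{\tsige}{\tilde{\sigma}_{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}

\title{A Short Proof of the Increasing Cluster Size Limit Theorem\\
for Nested Error Regression Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Lyu and Welsh that the
maximum likelihood estimator in the nested error regression model is
asymptotically linear and normal when the number of clusters and the smallest
cluster size both diverge. As in their theorem, the data need not be normal or
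balanced, and the two rates of divergence are unrelated. Given the ratio of the
variance components, the estimating equations express every parameter by an
explicit least squares formula. We show that these formulas have the required
asymptotic representation simultaneously for all ratios in a shrinking
interval, and then obtain a solution from the intermediate value theorem. The
proof uses no derivatives of the estimating function, no covering argument and
no multivariate fixed point theorem. The same calculation covers restricted
maximum likelihood (REML).
\end{abstract}

\section{Introduction}

The nested error regression model describes clustered data by adding a random
intercept for each cluster to a linear regression. It is a standard tool in
small area estimation \citep{battese1988} and in longitudinal studies
\citep{laird1982}. Its parameters are commonly estimated by normal-theory
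maximum likelihood or restricted maximum likelihood (REML). Neither estimator
has a closed form in general, so inference rests on large sample theory, such as
that of \citet{hartley1967}, \citet{miller1977}, \citet{richardson1994} and
\citet{jiang1996}.

Let $y_{ij}$ be the response of unit $j$ in cluster $i$. Let $\vx_i^{(b)}$ be a
$p_b$-vector of covariates measured on the cluster and $\vx_{ij}^{(w)}$ a
$p_w$-vector of covariates measured on the unit. The model is
\begin{equation}\label{model}
y_{ij}=\beta_0+\vx_i^{(b)T}\bbeta_1+\vx_{ij}^{(w)T}\bbeta_2+\alpha_i+e_{ij},
\qquad j=1,\ldots,m_i,\quad i=1,\ldots,g,
\end{equation}
where the random effects $\alpha_i$ and errors $e_{ij}$ are independent and
centred, with variances $\siga^2$ and $\sige^2$. Put $n=\sum_i m_i$ and
$m_L=\min_i m_i$. \citet{lyu2022a} found the limiting behaviour of both
estimators when $g$ and $m_L$ diverge at arbitrary rates, under moment
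conditions in place of normality. The between cluster parameters
$(\beta_0,\bbeta_1,\siga^2)$ are estimated at rate $g^{-1/2}$, the within
cluster parameters $(\bbeta_2,\sige^2)$ are estimated at rate $n^{-1/2}$, and
the two groups of estimators are independent in the limit.

Their proof linearises the estimating function on a neighbourhood in the full
parameter space. It computes all second derivatives of the log-likelihood and
their expectations, controls the remainder by a covering argument in the manner
of \citet{bickel1975}, and finds a root by a multivariate existence theorem of
\citet{ortega1970}. The extensions to balanced crossed designs by
\citet{lyu2024} and to exponential family responses by \citet{gao2026} also
work with the estimating function and its derivative. Other limit theorems for
large clusters restrict the rates. \citet{jiang2022} take the cluster sizes to
be small relative to $g$, whereas the normal limits for the variance components
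in \citet{chang2021} assume normal data and take $g$ to be small relative to the
cluster sizes.

We prove the results of \citet{lyu2022a} by working with the single unknown
$\rho=\sige^2/\siga^2$. For each $\rho$, the estimating equations supply an
explicit candidate estimator. We show that all the candidates with $\rho$ in a
suitable interval have the asserted asymptotic representation. It follows that
the map taking $\rho$ to the variance ratio of its candidate sends the interval
into itself, and a fixed point of this map gives a solution.

Several ingredients are classical. The use of variance ratios goes back at
least to \citet{hartley1967}. \citet{breusch1987} studied an iteration on a
variance ratio for balanced panels, and \citet{gross2012} reduced the maximum
likelihood and REML equations of the unbalanced one-way layout to one equation
in the ratio in order to count its roots. That estimating the weights does not
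affect regression estimators to first order is familiar from generalised least
squares \citep{fuller1973}, and locating a root by a change of sign is the
device of \citet{cramer1946}. Our contribution is to combine these ideas on an
interval that is long enough to contain a root, yet so short that the triangle
inequality gives all the uniformity required.

Section~\ref{sec:results} sets out the notation, conditions and theorems.
Section~\ref{sec:disc} comments on the argument, and Section~\ref{sec:proofs}
contains the proofs.

\section{Results}\label{sec:results}

The covariates are treated as fixed. Write
$\bbeta=[\beta_0,\bbeta_1^T,\bbeta_2^T]^T$, which has length $p=1+p_b+p_w$, and
$\bomega=[\beta_0,\bbeta_1^T,\siga^2,\bbeta_2^T,\sige^2]^T$. A dot marks a true
value and a bar marks a cluster mean. The sum $\sum_i$ is over clusters and
$\sum_{i,j}$ is over all units, $|\cdot|$ is the Euclidean norm, and $\diag$
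forms a block diagonal matrix. Define
\[
\vu_i=\begin{bmatrix}1\\ \vx_i^{(b)}\end{bmatrix},\qquad
\vz_i=\begin{bmatrix}\vu_i\\ \bar{\vx}_i^{(w)}\end{bmatrix},\qquad
\vv_{ij}=\vx_{ij}^{(w)}-\bar{\vx}_i^{(w)},\qquad
\bS=\sum_{i,j}\vv_{ij}\vv_{ij}^T,
\]
and let $\bW$ be the $p\times p$ matrix $\diag(\bzero,\bS)$. The cluster
residuals and the within cluster sum of squares are
\[
r_i(\bbeta)=\bar y_i-\vz_i^T\bbeta,\qquad
Q(\bbeta)=\sum_{i,j}(y_{ij}-\bar y_i-\vv_{ij}^T\bbeta_2)^2 .
\]
With $\tau_i=m_i/(\sige^2+m_i\siga^2)$, the normal-theory log-likelihood is, up
to a constant,
\[
l(\bomega)=\frac12\sum_i\log\tau_i-\frac{n-g}{2}\log\sige^2
-\frac{Q(\bbeta)}{2\sige^2}-\frac12\sum_i\tau_i r_i(\bbeta)^2 .
\]
Its gradient is the estimating function $\bpsi(\bomega)$. We use the conditions
of \citet{lyu2022a}, with all limits taken along a sequence of designs.

\medskip\noindent
\textbf{Condition A}
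\begin{enumerate}
\item The data follow (\ref{model}) with parameter $\dot{\bomega}$, where
$\dsiga^2>0$ and $\dsige^2>0$.
\item Both $g\to\infty$ and $m_L\to\infty$.
\item The $\alpha_i$ are identically distributed, as are the $e_{ij}$, and all
are independent. For some $\delta>0$, $\E|\alpha_1|^{4+\delta}$ and
$\E|e_{11}|^{4+\delta}$ are finite.
\item There are positive definite matrices $\bU$ and $\bC_3$ such that
\[
g^{-1}\sum_i\vu_i\vu_i^T\to
\bU=\begin{bmatrix}1&\vc_1^T\\ \vc_1&\bC_2\end{bmatrix},
\qquad n^{-1}\bS\to\bC_3 .
\]
Also, $\sum_i|\bar{\vx}_i^{(w)}|^2=O(g)$,
$\sum_i|\vx_i^{(b)}|^{2+\delta}=O(g)$ and
$\sum_{i,j}|\vv_{ij}|^{2+\delta}=O(n)$.
\end{enumerate}

\citet{lyu2022a} state the first definiteness condition for $\bC_2$. Given
that, $\bU$ is positive definite exactly when
$1-\vc_1^T\bC_2^{-1}\vc_1\neq0$. Their theorem divides by this number, so A4
only makes explicit what their statement requires.

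Let $\bK=\diag(g\bI_{p_b+2},\,n\bI_{p_w+1})$. As usual, an estimator is called
a solution of a system of equations if it satisfies them with probability
tending to one. The main theorem is as follows.

\begin{theorem}[\citealp{lyu2022a}]\label{thm:ml}
Under Condition A, the equations $\bpsi(\bomega)=\bzero$ have a solution
$\hat{\bomega}$ with $|\bK^{1/2}(\hat{\bomega}-\dot{\bomega})|=O_p(1)$. Every
such solution satisfies
\begin{equation}\label{rep}
\bK^{1/2}(\hat{\bomega}-\dot{\bomega})=\bzeta+o_p(1),\qquad
\bzeta=\begin{bmatrix}\bzeta_1\\ \zeta_2\\ \bzeta_3\\ \zeta_4\end{bmatrix}
=\begin{bmatrix}
g^{-1/2}\,\bU^{-1}\sum_i\vu_i\alpha_i\\[2pt]
g^{-1/2}\sum_i(\alpha_i^2-\dsiga^2)\\[2pt]
n^{-1/2}\,\bC_3^{-1}\sum_{i,j}\vv_{ij}e_{ij}\\[2pt]
n^{-1/2}\sum_{i,j}(e_{ij}^2-\dsige^2)
\end{bmatrix},
\end{equation}
and $\bK^{1/2}(\hat{\bomega}-\dot{\bomega})\xrightarrow{D}N(\bzero,\bC)$. Here,
with $\vf=[1,0,\ldots,0]^T$ of length $p_b+1$,
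\[
\bC=\begin{bmatrix}
\dsiga^2\bU^{-1}&\vf\,\E\alpha_1^3&\bzero&\bzero\\
\vf^T\E\alpha_1^3&\E\alpha_1^4-\dsiga^4&\bzero&0\\
\bzero&\bzero&\dsige^2\bC_3^{-1}&\bzero\\
\bzero&0&\bzero&\E e_{11}^4-\dsige^4
\end{bmatrix}.
\]
\end{theorem}

The vector $\bzeta$ is the product $\bB^{-1}\bK^{-1/2}\bxi$ of the original
statement written out, where
$\bB=\diag\{\bU/\dsiga^2,\,1/(2\dsiga^4),\,\bC_3/\dsige^2,\,1/(2\dsige^4)\}$.
The original form of $\bC$ results from substituting
\[
\bU^{-1}=\begin{bmatrix}
d&-d\,\vc_1^T\bC_2^{-1}\\
-d\,\bC_2^{-1}\vc_1&\bC_2^{-1}+d\,\bC_2^{-1}\vc_1\vc_1^T\bC_2^{-1}
\end{bmatrix},\qquad d=\frac{1}{1-\vc_1^T\bC_2^{-1}\vc_1}.
\]

For REML, the estimating function $\bpsi_A(\bomega)$ is the gradient of the
adjusted log-likelihood
\[
l_A(\bomega)=l(\bomega)
-\frac12\log\det\Big(\sum_i\tau_i\vz_i\vz_i^T+\sige^{-2}\bW\Big).
\]

\begin{theorem}[\citealp{lyu2022a}]\label{thm:reml}
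Under Condition A, the equations $\bpsi_A(\bomega)=\bzero$ have a solution
$\hat{\bomega}_R$ with $|\bK^{1/2}(\hat{\bomega}_R-\dot{\bomega})|=O_p(1)$.
Every such solution has the representation and limit distribution in
Theorem~\ref{thm:ml}. In particular,
$\bK^{1/2}(\hat{\bomega}_R-\hat{\bomega})=o_p(1)$.
\end{theorem}

\section{Discussion}\label{sec:disc}

The proof rests on two properties of the weights $w_i=m_i/(m_i+\rho)$. The
first is that they vary slowly: changing $\rho$ by $h$ changes each $w_i$ by at
most $h/m_L$. Thus $\rho$ can range over an interval much longer than
$g^{-1/2}$ while the weights move by only $o(g^{-1/2})$. A weighted sum over the
clusters then moves by $o_p(g^{1/2})$, even when it is bounded term by term.
This observation replaces the covering argument and the three lemmas on the
derivative of $\bpsi$ in the original proof.

The second property is that the true weights centre the squared cluster errors
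exactly: $\E\{\dot w_i(\alpha_i+\bar e_i)^2\}=\dsiga^2$. This is why no rate
condition appears. Simply replacing the weights by their limit, one, would bias
the between cluster sum of squares by $\dsige^2\sum_i m_i^{-1}$. For clusters of
common size $m$, that bias is negligible only if $g=o(m^2)$. We therefore
replace $w_i$ by $\dot w_i$ first, and use $\dot w_i\to1$ in these sums only
after they have been centred.

The argument gives a little more than the theorems state. By
Lemma~\ref{lem:rep}, inserting any $g^{1/2}$-consistent estimator of the ratio
into the formulas (\ref{cand}) below gives an estimator with the representation
(\ref{rep}), without iteration. Also, $\delta>0$ is used only to verify
Lyapunov's condition, so existence and the representation hold with $\delta=0$.
If either type of covariate is absent, the proof applies with the corresponding
blocks deleted.

Like the original theorems, ours concern solutions near the true parameter. The
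likelihood for unbalanced data can have more than one mode \citep{gross2012},
and we make no claim about solutions elsewhere.

\section{Proofs}\label{sec:proofs}

Subsection~\ref{sec:main} deduces both theorems from the lemmas proved in
Subsections~\ref{sec:sums} and~\ref{sec:cand}. From probability theory we use
only the inequalities of Markov and Chebyshev, Slutsky's lemma, and Lyapunov's
central limit theorem with the Cram\'er--Wold device.

\subsection{Proofs of Theorems 1 and 2}\label{sec:main}

Set $\kappa=0$ for maximum likelihood and $\kappa=1$ for REML. With
$\rho=\sige^2/\siga^2$ and $w_i=m_i/(m_i+\rho)$, define
\[
R(\bbeta,\rho)=Q(\bbeta)+\rho\sum_i w_i r_i(\bbeta)^2,\qquad
\bG=\bW+\rho\sum_i w_i\vz_i\vz_i^T .
\]
The function $R$ is quadratic in $\bbeta$, with leading term
$\bbeta^T\bG\bbeta$.

\medskip\noindent
\emph{The interval.} Let
\[
\cI=[\dot\rho-h,\dot\rho+h],\qquad h=g^{-1/2}\min(g,m_L)^{1/4},
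\]
so that $h\to0$ and $g^{1/2}h\to\infty$. From now on, $g$ and $m_L$ are large,
and \emph{all limits and order symbols are uniform in $\rho\in\cI$ and in $i$}.
Since $n\ge gm_L$, we have
\begin{equation}\label{bounds}
0<w_i<1,\quad w_i\to1,\quad |w_i-\dot w_i|\le h/m_L=o(g^{-1/2}),\quad
g=o(n),\quad gh=o(n^{1/2}).
\end{equation}
Condition A4 gives $\sum_i|\vz_i|^2=O(g)$, so
$\sum_i w_i\vz_i\vz_i^T=\sum_i\vz_i\vz_i^T+o(g)=O(g)$. Hence, with
$\bK_\beta=\diag(g\bI_{p_b+1},\,n\bI_{p_w})$,
\begin{equation}\label{gram}
\bK_\beta^{-1/2}\bG\bK_\beta^{-1/2}\to\diag(\dot\rho\,\bU,\ \bC_3).
\end{equation}
In particular, $\bG$ is positive definite.

\medskip\noindent
\emph{The equations.} Since $\tau_i=\rho w_i/\sige^2$, minus twice the
criterion $l$ or $l_A$ equals
\[
(n-\kappa p)\log\sige^2+\frac{R(\bbeta,\rho)}{\sige^2}
-\sum_i\log(\rho w_i)+\kappa\log\det\bG .
\]
We may find its stationary points in the coordinates $(\bbeta,\sige^2,\rho)$.
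Using $\partial(\rho w_i)/\partial\rho=w_i^2$, they are the points at which
\[
\frac{\partial R}{\partial\bbeta}=\bzero,\qquad
(n-\kappa p)\,\sige^2=R(\bbeta,\rho),\qquad
\Big(\sum_i w_i-\kappa t\Big)\frac{\sige^2}{\rho}=\sum_i w_i^2r_i(\bbeta)^2,
\]
where $t=\tr(\bG^{-1}\rho\sum_i w_i^2\vz_i\vz_i^T)$. We have $0\le t\le p$,
because $\bG-\rho\sum_i w_i^2\vz_i\vz_i^T$ is nonnegative definite. Let
$\tilde{\bomega}(\rho)$ be the candidate estimator with components
\begin{equation}\label{cand}
\tilde{\bbeta}=\arg\min_{\bbeta}R(\bbeta,\rho),\qquad
\tsige^2=\frac{R(\tilde{\bbeta},\rho)}{n-\kappa p},\qquad
\tsiga^2=\frac{\sum_i w_i^2r_i(\tilde{\bbeta})^2}{\sum_i w_i-\kappa t}.
\end{equation}
These are continuous functions of $\rho\in\cI$. We have shown that \emph{a
parameter vector with positive variance components and ratio $\rho\in\cI$
solves the estimating equations if and only if it equals
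$\tilde{\bomega}(\rho)$}.

\medskip\noindent
\emph{The solution.} Lemmas~\ref{lem:clt} and~\ref{lem:rep} below show that
$\bzeta\xrightarrow{D}N(\bzero,\bC)$ and
\begin{equation}\label{unif}
\sup_{\rho\in\cI}
\big|\bK^{1/2}\{\tilde{\bomega}(\rho)-\dot{\bomega}\}-\bzeta\big|=o_p(1).
\end{equation}
Therefore the ratio $T(\rho)=\tsige^2/\tsiga^2$ satisfies
$T(\rho)-\dot\rho=O_p(g^{-1/2})=o_p(h)$. With probability tending to one, then,
$\tsiga^2$ and $\tsige^2$ are positive on $\cI$ and $T$ maps $\cI$ continuously
into itself. On this event, $T(\rho)-\rho$ has a zero in $\cI$ by the
intermediate value theorem. Let $\hat\rho$ be the smallest zero, and put
$\hat\rho=\dot\rho$ off the event. On the event,
$\tilde{\bomega}(\hat\rho)$ has variance ratio $\hat\rho$, so it solves the
estimating equations. By (\ref{unif}) it satisfies (\ref{rep}), which gives its
rate and its limit distribution.

Any other solution with the stated rate has a variance ratio within
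$O_p(g^{-1/2})$ of $\dot\rho$. With probability tending to one, it therefore
equals $\tilde{\bomega}(\rho)$ for some $\rho\in\cI$, and (\ref{unif}) applies
again. Finally, $\bzeta$ does not depend on $\kappa$, so
$\bK^{1/2}(\hat{\bomega}_R-\hat{\bomega})=o_p(1)$. \hfill$\Box$

\subsection{Lemmas for sums of independent variables}\label{sec:sums}

\begin{lemma}\label{lem:clt}
Under Condition A, $\var(\bzeta)\to\bC$, so $\bzeta=O_p(1)$. Moreover,
$\bzeta\xrightarrow{D}N(\bzero,\bC)$.
\end{lemma}

\begin{proof}
The vector $\bzeta$ is a sum of $g+n$ independent centred vectors, one for each
$\alpha_i$ and one for each $e_{ij}$. By A4, the four diagonal blocks of
$\var(\bzeta)$ converge to those of $\bC$. The covariance of $\bzeta_1$ and
$\zeta_2$ tends to $\vf\,\E\alpha_1^3$, because $g^{-1}\sum_i\vu_i\to\bU\vf$.
The covariance of $\bzeta_3$ and $\zeta_4$ is zero, because
$\sum_j\vv_{ij}=\bzero$. The remaining blocks vanish by independence. By A3 and
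A4, the absolute moments of order $2+\delta/2$ of the summands add up to
$O(g^{-\delta/4}+n^{-\delta/4})=o(1)$. So Lyapunov's theorem applies to each
linear combination of $\bzeta$ with positive limiting variance, and the other
combinations tend to zero by Chebyshev's inequality. The Cram\'er--Wold device
completes the proof.
\end{proof}

Write $\eps_i=r_i(\dot{\bbeta})=\alpha_i+\bar e_i$. The moments we need are
\begin{equation}\label{moments}
\E\bar e_i^2=\frac{\dsige^2}{m_i},\qquad
\E\eps_i^2=\frac{\dsiga^2}{\dot w_i},\qquad
\E\bar e_i^4=\frac{\E e_{11}^4+3(m_i-1)\dsige^4}{m_i^3}
\le\frac{3\E e_{11}^4}{m_i^2}.
\end{equation}

\begin{lemma}\label{lem:sums}
Under Condition A, for $k=1,2$ and uniformly in $\rho\in\cI$,
\begin{align}
\sum_i w_i^k\vz_i\eps_i
&=\sum_i\vz_i\alpha_i+o_p(g^{1/2})=O_p(g^{1/2}),\label{lin}\\
\sum_i(w_i^k\eps_i^2-w_i^{k-1}\dsiga^2)
&=\sum_i(\alpha_i^2-\dsiga^2)+o_p(g^{1/2})=O_p(g^{1/2}).\label{quad}
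\end{align}
\end{lemma}

\begin{proof}
By (\ref{bounds}), replacing $w_i$ by $\dot w_i$ changes either left side by at
most
\[
\frac{2h}{m_L}\sum_i\big(|\vz_i||\eps_i|+\eps_i^2+\dsiga^2\big).
\]
This bound does not involve $\rho$, and its expectation is
$o(g^{-1/2})\,O(g)=o(g^{1/2})$. It is therefore enough to take $\rho=\dot\rho$.
By (\ref{moments}), the differences between the two sums in (\ref{lin}) and in
(\ref{quad}) are then $\sum_i\vz_iA_i$ and $\sum_i(D_i-\E D_i)$, where
\[
A_i=(\dot w_i^k-1)\alpha_i+\dot w_i^k\bar e_i,\qquad
D_i=(\dot w_i^k-1)\alpha_i^2+\dot w_i^k(2\alpha_i\bar e_i+\bar e_i^2).
\]
Each difference is a sum of independent centred terms, and $\E A_i^2\to0$ and
$\E D_i^2\to0$ by (\ref{bounds}) and (\ref{moments}). As
$\sum_i|\vz_i|^2=O(g)$, each has mean square $o(g)$ and so is $o_p(g^{1/2})$.
Lastly, $\sum_i\vz_i\alpha_i$ and $\sum_i(\alpha_i^2-\dsiga^2)$ have mean square
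$O(g)$.
\end{proof}

\subsection{Lemma for the candidate estimators}\label{sec:cand}

\begin{lemma}\label{lem:rep}
Under Condition A, the uniform representation (\ref{unif}) holds.
\end{lemma}

\begin{proof}
We treat the three formulas in (\ref{cand}) separately.

\smallskip\noindent
\emph{Regression parameters.} Put $\vb=\tilde{\bbeta}-\dot{\bbeta}$. Since
$\sum_j\vv_{ij}=\bzero$, the normal equations are
\[
\bG\vb=\rho\sum_i w_i\vz_i\eps_i
+\begin{bmatrix}\bzero\\ \sum_{i,j}\vv_{ij}e_{ij}\end{bmatrix}.
\]
By (\ref{lin}), the first $p_b+1$ entries of the first term are
$\dot\rho\sum_i\vu_i\alpha_i+o_p(g^{1/2})$, and its other entries are
$O_p(g^{1/2})=o_p(n^{1/2})$. Multiplying by $\bK_\beta^{-1/2}$ and then using
(\ref{gram}), we obtain
\[
\bK_\beta^{-1/2}\bG\vb
=\begin{bmatrix}\dot\rho\,\bU\bzeta_1\\ \bC_3\bzeta_3\end{bmatrix}+o_p(1),
\qquad
\bK_\beta^{1/2}\vb=\begin{bmatrix}\bzeta_1\\ \bzeta_3\end{bmatrix}+o_p(1).
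\]
In particular, $|\vb|=O_p(g^{-1/2})$ and $\vb^T\bG\vb=O_p(1)$.

\smallskip\noindent
\emph{Between cluster variance.} We have
$r_i(\tilde{\bbeta})=\eps_i-\vz_i^T\vb$, so by (\ref{lin}),
\[
\sum_i w_i^2r_i(\tilde{\bbeta})^2-\sum_i w_i^2\eps_i^2
=-2\vb^T\sum_i w_i^2\vz_i\eps_i+\sum_i w_i^2(\vz_i^T\vb)^2=O_p(1).
\]
Since $t$ is bounded, (\ref{quad}) with $k=2$ gives
\[
\tsiga^2-\dsiga^2
=\frac{\sum_i(w_i^2\eps_i^2-w_i\dsiga^2)+O_p(1)}{g\{1+o(1)\}}
=g^{-1/2}\{\zeta_2+o_p(1)\}.
\]

\smallskip\noindent
\emph{Within cluster variance.} The identities
$Q(\dot{\bbeta})=\sum_{i,j}e_{ij}^2-\sum_i m_i\bar e_i^2$ and
$\dsige^2=\dot\rho\,\dsiga^2$ give
\[
R(\dot{\bbeta},\rho)-n\dsige^2
=n^{1/2}\zeta_4-\sum_i(m_i\bar e_i^2-\dsige^2)
+\rho\sum_i(w_i\eps_i^2-\dsiga^2)+g\dsiga^2(\rho-\dot\rho).
\]
The first sum has mean zero and variance $O(g)$ by (\ref{moments}). The second
is $O_p(g^{1/2})$ by (\ref{quad}) with $k=1$, and the last term is $O(gh)$. By
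(\ref{bounds}), all three are $o_p(n^{1/2})$. Because $\tilde{\bbeta}$ minimises
the quadratic $R$, we have
$R(\tilde{\bbeta},\rho)=R(\dot{\bbeta},\rho)-\vb^T\bG\vb$, and hence
\[
\tsige^2-\dsige^2
=\frac{R(\dot{\bbeta},\rho)-n\dsige^2+O_p(1)}{n-\kappa p}
=n^{-1/2}\{\zeta_4+o_p(1)\}.\qedhere
\]
\end{proof}

\end{document}
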